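\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lh}{\widehat{\mathcal{L}}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{\textbf{Bayesian implementation by stochastic mechanisms: a full characterization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a countable social choice set to be implementable in mixed-strategy Bayesian equilibrium by a stochastic mechanism. It applies to two or more agents with countably many types, arbitrary beliefs and arbitrary bounded interdependent utilities. Unlike the theorems of \citet{jackson}, \citet{sv} and \citet{kunimoto}, it requires no economic environment and no assumption of the no-veto or no-worst kind. For social choice functions, the condition is constructed directly from the primitives, and we also characterize implementation in pure-strategy equilibrium. In finite models, implementability is decidable. The proofs build on the convexity argument that \citet{xiong} develops for complete information.
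\end{abstract}

\section{Introduction}

A designer faces agents who hold private information, and wants a mechanism whose Bayesian equilibrium outcomes are exactly the desired ones. When does such a mechanism exist? \citet{ps86}, \citet{ps89} and \citet{jackson} identify three necessary conditions: incentive compatibility, closure and \emph{Bayesian monotonicity}.

These conditions are known to be sufficient only under further assumptions. \citet{jackson} proves sufficiency in economic environments with at least three agents. For other environments, he uses a stronger condition that combines monotonicity with no-veto power, and this leaves a gap between necessity and sufficiency. \citet{mr} obtain sufficiency with the help of transfers. \citet{sv} allow for mixed equilibria, again in economic environments. \citet{kunimoto}, whose problem is closest to ours, extends the mixed-strategy theory to non-economic environments by adding a no-worst-rule condition. \citet{ds94} and \citet{kl} treat two agents in restricted environments. \citet{jl} give a full characterization for a more demanding goal, namely implementation of a function in interim rationalizable strategies and in equilibrium at once. As far as we know, no condition has been shown to be both necessary and sufficient for Bayesian implementation in general environments.

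Under complete information, the corresponding gap in \citet{maskin} is closed by \citet{moore}, \citet{ds91} and \citet{sjostrom}. \citet{xiong} shows that lotteries make the answer much simpler. His idea is to let a whistle-blower choose from an endogenously restricted set, and to mix her choice with a lottery that is spread over the whole set. She can make the weight on that lottery small, but never zero. Hence she blows the whistle in equilibrium only if she is indifferent over the whole set and the other agents are content with all of it. Such an equilibrium would arise in every implementing mechanism, so its outcome has to be a desired one.

In this paper, we use this idea to close the gap under incomplete information. We add a single extra message, a \emph{flag}, to each agent's reports, and consider the convex set of all incentive-compatible outcome functions on the enlarged message space. Suppose that the agents are content with some way of misreporting and flagging, whichever of these outcome functions is in force. Then every implementing mechanism must satisfy certain linear equations, which we call \emph{locks}. Locks shrink the agents' lower-contour sets. A countable social choice set is implementable if and only if a version of Bayesian monotonicity holds for the shrunken sets (Theorem \ref{thm:main}). For a social choice function, the locks are given by a least fixed point, and the same method covers pure-strategy equilibria (Theorems \ref{thm:scf} and \ref{thm:pure}).

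Incomplete information raises three difficulties that are absent from \citet{xiong}. First, a type does not know whether her message will meet no whistle-blower, one, or several, and her lower-contour set ties together the outcomes at different reports of the others. Equilibria therefore cannot be analyzed one message profile at a time. We work with contingent plans instead of lotteries, and with one set of plans for every coalition of whistle-blowers. Second, a whistle-blower's choice may reflect information that others lack, so an agent may prefer to lose an integer game. We let the winner condition on the messages of the losers. Third, when social choices are lotteries and agents mix, the effects of a deviation at different reports can cancel. Locks must therefore apply to mixtures of reports.

The characterization has two further consequences. With full-support beliefs, incentive compatibility and Bayesian monotonicity suffice for a function as soon as two agents have private values and unique best outcomes (Theorem \ref{thm:tops}), and an example shows that one such agent is not enough. This is a Bayesian counterpart of the results of \citet{bochet} and \citet{bo}. Moreover, implementability is decidable in finite models (Theorem \ref{thm:finite}). \citet{tk} give a polynomial-space algorithm for pure equilibria when transfers are available; we need no transfers and allow mixed equilibria.

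Several of our tools are borrowed. Flags come from the augmented revelation mechanisms of \citet{mr}. Restricting what a deviator may choose is the method of \citet{moore}, and computing the restrictions by iteration is that of \citet{sjostrom}. Lotteries whose weight vanishes with an announced integer appear, before \citet{xiong}, in \citet{bmt} among others.

Section \ref{sec:model} sets up the model, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:scf} treats social choice functions, Section \ref{sec:bm} compares our condition with Bayesian monotonicity, and Section \ref{sec:finite} considers finite models. Section \ref{sec:connection} returns to complete information, and Section \ref{sec:conclusion} states what remains open.

\section{Model}\label{sec:model}

\subsection{Environment}

The set of agents is $\I=\{1,\dots,I\}$, with $I\geq 2$. Agent $i$ has a nonempty countable set $T_i$ of types, and type $t_i$ holds a belief $\pi_i(\cdot|t_i)\in\triangle(T_{-i})$. Here ``countable'' includes ``finite,'' and $\triangle(E)$ is the set of probabilities on $E$. The designer cares about a set of states $T^*\subset T\equiv\times_i T_i$, which contains every $t$ such that $\pi_i(t_{-i}|t_i)>0$ for some $i$. We assume neither a common prior nor full support.

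The set $Z$ of outcomes is a measurable space in which singletons are measurable, and $Y\equiv\triangle(Z)$ is the set of lotteries. Agent $i$'s utility $u_i(z,t)$ is measurable in $z$, and $|u_i|\leq B$ for some constant $B$. We extend $u_i(\cdot,t)$ to $Y$ by taking expectations, and identify points with degenerate probabilities.

A social choice function (SCF) is a map $f:T^*\to Y$. Its interim utility for type $t_i$ is
\[
U_i(f|t_i)\equiv\sum_{t_{-i}:\,(t_i,t_{-i})\in T^*}\pi_i(t_{-i}|t_i)\,u_i(f(t),t).
\]
Throughout, we fix a \emph{social choice set} $F$, which is a nonempty countable set of SCFs.\footnote{If $T$ is finite and $Z$ is countable, every set of deterministic SCFs is countable.}

For $S\subset\I$, the subscripts $S$ and $-S$ indicate products over $S$ and over $\I\setminus S$. An empty product is a one-point set. A map $\varphi:\times_j E_j\to Y$ on a finite product of countable sets is extended to profiles $\nu\in\times_j\triangle(E_j)$ by
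\[
\varphi(\nu)\equiv\sum_{e}\Big[\prod_j\nu_j(e_j)\Big]\varphi(e).
\]
Given maps $\alpha_j:T_j\to\triangle(E_j)$, we write $\varphi\circ\alpha$ for the SCF $t\mapsto\varphi\big((\alpha_j(t_j))_j\big)$, and $\alpha_j(e_j|t_j)$ for the probability of $e_j$ under $\alpha_j(t_j)$. We call $\alpha$ \emph{pure} if every $\alpha_j(t_j)$ is degenerate.

\subsection{Mechanisms and Bayesian implementation}

A mechanism $\M=\langle M,g\rangle$ consists of countable message sets $M_i$ and an outcome function $g:M\equiv\times_iM_i\to Y$.\footnote{Our necessity proofs do not use countability of $M_i$. Allowing measurable message spaces and measurable outcome functions therefore implements nothing more.} A profile of strategies $\sigma_i:T_i\to\triangle(M_i)$ is a (Bayesian) \emph{equilibrium} if
\[
U_i(g\circ\sigma|t_i)\geq U_i\big(g(m_i,\cdot)\circ\sigma_{-i}\,\big|\,t_i\big),\qquad\forall i\in\I,\ t_i\in T_i,\ m_i\in M_i .
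\]

\begin{define}[implementation]
$\M$ mixed-implements $F$ if
\[
\{g\circ\sigma:\sigma\text{ is an equilibrium of }\M\}=F .
\]
It pure-implements $F$ if the same equality holds with $\sigma$ ranging over pure equilibria. $F$ is mixed-implementable (pure-implementable) if some mechanism mixed-implements (pure-implements) it. An SCF $f$ is identified with the set $\{f\}$.
\end{define}

\section{Mixed-implementation: a full characterization}\label{sec:main}

Section \ref{sec:benchmark} recalls the classical conditions. Section \ref{sec:full} states our theorem and proves necessity, and Section \ref{sec:suff} proves sufficiency.

\subsection{Bayesian monotonicity}\label{sec:benchmark}

A \emph{report} of agent $i$ names an SCF and a type, so the set of reports is $R_i\equiv F\times T_i$. For $f\in F$, let $\tau^f$ denote truthful reporting, $\tau^f_i(t_i)\equiv(f,t_i)$. The \emph{lower-contour set} of agent $i$ is
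\[
\Lc_i\equiv\big\{y:R_{-i}\to Y\ :\ U_i(y\circ\tau^f_{-i}|t_i)\leq U_i(f|t_i),\ \forall f\in F,\ t_i\in T_i\big\}.
\]
These are the options that can be offered to $i$ without upsetting truthful reporting.

When $F=\{f\}$, we identify $R_i$ with $T_i$. If also $T^*=T$, the classical conditions read as follows.

\begin{define}[incentive compatibility and Bayesian monotonicity]\label{def:bm}
$f$ is incentive compatible if $f(t_i',\cdot)\in\Lc_i$ for all $i$ and $t_i'$. It is Bayesian monotonic for mixed deceptions if, for every profile of maps $\alpha_i:T_i\to\triangle(T_i)$,
\begin{equation}\label{eq:bm}
\left[\begin{array}{c}U_i(y\circ\alpha_{-i}|t_i)\leq U_i(f\circ\alpha|t_i),\\ \forall i\in\I,\ t_i\in T_i,\ y\in\Lc_i\end{array}\right]\ \Longrightarrow\ f\circ\alpha=f .
\end{equation}
It is Bayesian monotonic for pure deceptions if (\ref{eq:bm}) holds for every pure $\alpha$.
\end{define}

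Condition (\ref{eq:bm}) provides an option that breaks each undesirable pattern of misreports. It says nothing about equilibria in which such an option is actually used. Those equilibria are the source of the gap.

\subsection{A full characterization}\label{sec:full}

We return to general $F$ and $T^*$. Add a \emph{flag} $*$ to each agent's reports, and put $X_i\equiv R_i\cup\{*\}$ and $X\equiv\times_iX_i$. The flag stands for an unspecified message.

\begin{define}[table]
A table is a map $h:X\to Y$ such that
\begin{align}
&h\circ\tau^f=f, &&\forall f\in F,\label{eq:t1}\\
&\text{the restriction of }h(x_i,\cdot)\text{ to }R_{-i}\text{ is in }\Lc_i, &&\forall i\in\I,\ x_i\in X_i.\label{eq:t2}
\end{align}
\end{define}

\begin{define}[lock]
A lock is a triple $(S,\rho,a)$ with $S\subset\I$, $\rho\in\times_{j\notin S}\triangle(R_j)$ and $a\in Y$. A table $h$ obeys it if
\begin{equation}\label{eq:lock}
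h(x_S,\rho)=a,\qquad\forall x_S\in X_S .
\end{equation}
\end{define}

A lock says that when the agents outside $S$ report according to $\rho$, the outcome is $a$ whatever the agents in $S$ do. We allow $S=\varnothing$ and $S=\I$. For a set $\Lambda$ of locks, let $H(\Lambda)$ be the set of tables that obey all of them. The \emph{modified lower-contour set} of agent $i$ collects what her flag can deliver:
\[
\Lh_i(\Lambda)\equiv\{h(*,\cdot):X_{-i}\to Y\ :\ h\in H(\Lambda)\}.
\]

\begin{define}[unblocked deception]
A deception is a profile $\beta$ of maps $\beta_i:T_i\to\triangle(X_i)$. It is $\Lambda$-unblocked if
\begin{equation}\label{eq:unblocked}
U_i(y\circ\beta_{-i}|t_i)\leq U_i(h\circ\beta|t_i),\qquad\forall h\in H(\Lambda),\ i\in\I,\ t_i\in T_i,\ y\in\Lh_i(\Lambda).
\end{equation}
\end{define}

Note that (\ref{eq:unblocked}) is required for \emph{every} table in $H(\Lambda)$. For a deception $\beta$ and $f\in F$, define
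\begin{align*}
S_\beta(t)&\equiv\{i\in\I:\beta_i(*|t_i)>0\},\\
K(\beta,f)&\equiv\Big\{\Big(S_\beta(t),\ (\beta_j(t_j))_{j\notin S_\beta(t)},\ f(t)\Big):t\in T^*\Big\}.
\end{align*}
Averaging (\ref{eq:lock}) over $x_S$ shows that
\begin{equation}\label{eq:obey}
h\text{ obeys every lock in }K(\beta,f)\ \Longrightarrow\ h\circ\beta=f .
\end{equation}

We now relate these objects to an arbitrary mechanism $\M$ that mixed-implements $F$. For each $f\in F$, fix an equilibrium $\sigma^f$ with $g\circ\sigma^f=f$. For each $\mu\in\times_i\triangle(M_i)$, translate reports and flags into mixed messages by
\[
e_i^\mu(f,t_i)\equiv\sigma_i^f(t_i),\qquad e_i^\mu(*)\equiv\mu_i,
\]
and put $h^\mu(x)\equiv g\big((e_i^\mu(x_i))_{i\in\I}\big)$. Let $\Lambda^\M$ be the set of locks that $h^\mu$ obeys for every $\mu$. The next lemma, proved in Appendix \ref{app:nec}, shows that no designer can avoid the locks generated by an unblocked deception.

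\begin{lemma}\label{lem:nec}
Suppose that $\M$ mixed-implements $F$. Then $h^\mu\in H(\Lambda^\M)$ for every $\mu$. Moreover, if $\Lambda\subset\Lambda^\M$ and $\beta$ is $\Lambda$-unblocked, then $K(\beta,f)\subset\Lambda^\M$ for some $f\in F$.
\end{lemma}

\begin{define}[$\Lambda$-monotonicity]\label{def:mono}
$\Lambda$-monotonicity holds if $H(\Lambda)\neq\varnothing$ and, for every deception $\beta$,
\[
\beta\text{ is }\Lambda\text{-unblocked}\ \Longrightarrow\ \exists f\in F\text{ such that }h\circ\beta=f,\ \forall h\in H(\Lambda).
\]
\end{define}

\begin{theo}\label{thm:main}
$F$ is mixed-implementable if and only if $\Lambda$-monotonicity holds for some set $\Lambda$ of locks.
\end{theo}

The requirement $H(\Lambda)\neq\varnothing$ contains incentive compatibility. Closure corresponds to deceptions that report types truthfully but name different SCFs on different common-knowledge events. For an SCF, Theorem \ref{thm:scf} will identify $\Lambda$ explicitly.

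\medskip\noindent\textbf{Proof of the ``only if'' part of Theorem \ref{thm:main}:}
Let $\M$ mixed-implement $F$, and take $\Lambda=\Lambda^\M$. By Lemma \ref{lem:nec}, $H(\Lambda)\neq\varnothing$, and each $\Lambda$-unblocked $\beta$ satisfies $K(\beta,f)\subset\Lambda$ for some $f\in F$. By (\ref{eq:obey}), $h\circ\beta=f$ for every $h\in H(\Lambda)$.\eop

\subsection{Sufficiency of $\Lambda$-monotonicity}\label{sec:suff}

Fix $\Lambda$ with $H(\Lambda)\neq\varnothing$. Monotonicity itself is not used until Section \ref{sec:if}.

\subsubsection{Preliminary construction}

We first split each table according to who raises a flag. For $S\subset\I$, let $*_S$ be the profile in which every member of $S$ flags. The \emph{$S$-block} of $h$ is the map $h_S:R_{-S}\to Y$ given by $h_S(r)\equiv h(*_S,r)$. The set of \emph{plans} available to $S$ is
\[
C_S\equiv\{h_S:h\in H(\Lambda)\}.
\]
By (\ref{eq:t2}), $C_{\{i\}}\subset\Lc_i$. The following properties are proved in Appendix \ref{app:blocks}.

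\begin{lemma}\label{lem:blocks}
(a) If $c_S\in C_S$ for every $S\subset\I$, then the map on $X$ with blocks $(c_S)_{S\subset\I}$ is in $H(\Lambda)$.

(b) Each $C_S$ is closed under countable convex combinations.

(c) If $h\in H(\Lambda)$ and $r_i\in R_i$, then $h(r_i,\cdot)\in\Lh_i(\Lambda)$. In particular, if $c\in C_S$ and $i\notin S$, then $c(r_i,\cdot)\in C_{S\cup\{i\}}$.
\end{lemma}

Next, we need a plan that is spread over all of $C_S$, to take the place of the uniform lottery in \citet{xiong}. A \emph{valuation} on $C_S$ is a function of the form
\[
w(c)=\sum_{r\in R_{-S}}\sum_{t\in T}q(r,t)\,u_i(c(r),t),
\]
where $i\in\I$ and the weights $q(r,t)$ are nonnegative with a finite sum. The next lemma is proved in Appendix \ref{app:spread}.

\begin{lemma}\label{lem:spread}
For each $S\subset\I$, there is a sequence $d_S^1,d_S^2,\dots$ in $C_S$ such that, with $c_S^\circ\equiv\sum_{n\geq1}2^{-n}d_S^n\in C_S$, every valuation $w$ on $C_S$ satisfies:

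(a) $\sup_n w(d_S^n)=\sup_{C_S}w$;

(b) if $w\big((1-\varepsilon)c+\varepsilon c_S^\circ\big)=\sup_{C_S}w$ for some $c\in C_S$ and $\varepsilon\in(0,1]$, then $w$ is constant on $C_S$.
\end{lemma}

\subsubsection{A canonical mechanism}\label{sec:canonical}

In the mechanism $\M^*$, each agent sends either a report or a \emph{challenge}. A challenge has a level $k\in\{1,2,\dots\}$. Level $k$ is reserved for the agent $i$ with $k\equiv i\pmod I$, so there are no ties. A \emph{challenge profile} $m_S$ consists of a set $S\subset\I$, possibly empty, and one challenge for each member of $S$.

Challenges are defined by recursion on the level. A level-$k$ challenge of agent $i$ is a pair $(k,\gamma)$, where $\gamma$ assigns a number in $\{1,\dots,k\}$ to each challenge profile $m_S$ such that $i\notin S$ and all levels in $m_S$ are below $k$. By induction, there are finitely many challenges of each level. Hence the set $M_i$, which consists of $R_i$ and all challenges of $i$, is countable.

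Each challenge profile $m_S$ selects a plan $c[m_S]\in C_S$.

\begin{description}
\item[Case (1): no challenge.] If $S=\varnothing$, then $c[m_S]\equiv c_\varnothing^\circ$.
\item[Case (2): at least one challenge.] If $S\neq\varnothing$, let $m_j=(k,\gamma)$ be the challenge of highest level in $m_S$. Then
\begin{equation}\label{eq:plan}
c[m_S]\equiv\Big(1-\frac1k\Big)\,d_S^{\,\gamma(m_{S\setminus\{j\}})}+\frac1k\,c_S^\circ .
\end{equation}
\end{description}
If the agents in $S$ send the challenges $m_S$ and the others send the reports $r_{-S}$, the outcome is
\[
g(m_S,r_{-S})\equiv c[m_S](r_{-S}).
\]

Thus the highest challenger chooses a plan as a function of the other challenges. Every selected plan puts positive weight on $c_S^\circ$. This includes Case (1), where $c_\varnothing^\circ$ determines the outcomes at inconsistent reports, and it is the reason why two agents need no separate treatment.

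Given a strategy profile $\sigma$ in $\M^*$, let $\beta^\sigma$ be the deception obtained by replacing every challenge with the flag. The main step of the proof is the following lemma; see Appendix \ref{app:eq}.

\begin{lemma}\label{lem:eq}
If $\sigma$ is an equilibrium of $\M^*$, then $\beta^\sigma$ is $\Lambda$-unblocked.
\end{lemma}

\subsubsection{Proof of the ``if'' part of Theorem \ref{thm:main}}\label{sec:if}

Assume $\Lambda$-monotonicity. We show that $\M^*$ mixed-implements $F$.

First, fix $f\in F$. By (\ref{eq:t1}), $g\circ\tau^f=c_\varnothing^\circ\circ\tau^f=f$. When the other agents send reports, a report $r_i$ gives agent $i$ the plan $c_\varnothing^\circ(r_i,\cdot)$, and a challenge $m_i$ gives her the plan $c[m_i]$. Both lie in $C_{\{i\}}\subset\Lc_i$, by Lemma \ref{lem:blocks}. Hence $\tau^f$ is a pure equilibrium with outcome $f$.

Second, let $\sigma$ be any equilibrium, and write $\beta=\beta^\sigma$. By Lemma \ref{lem:eq} and $\Lambda$-monotonicity, there is $f\in F$ such that $h\circ\beta=f$ for all $h\in H(\Lambda)$. Fix $t\in T^*$. For $S\subset S_\beta(t)$, define
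\[
c_S^t\equiv\sum_{m_S}\Big[\prod_{j\in S}\frac{\sigma_j(m_j|t_j)}{\beta_j(*|t_j)}\Big]c[m_S],
\]
where the sum runs over the challenge profiles of $S$. For all other $S$, put $c_S^t\equiv c_S^\circ$. By Lemma \ref{lem:blocks}(a) and (b), these are the blocks of a table $h^t\in H(\Lambda)$. Grouping message profiles by their set of challengers gives
\[
g(\sigma(t))=\sum_{S\subset\I}\ \sum_{r\in R_{-S}}\Big[\prod_{j\in S}\beta_j(*|t_j)\prod_{j\notin S}\beta_j(r_j|t_j)\Big]c_S^t(r)=h^t(\beta(t))=f(t).
\]
Since $f$ does not depend on $t$, we conclude that $g\circ\sigma=f\in F$.\eop

\section{Social choice functions: mixed and pure equilibria}\label{sec:scf}

Let $F=\{f\}$. The designer now has no choice about the values at which outcomes are locked. Define
\[
\Gamma(\Lambda)\equiv\bigcup\{K(\beta,f):\beta\text{ is }\Lambda\text{-unblocked}\}.
\]
If $\Lambda\subset\Lambda'$, then $H(\Lambda')\subset H(\Lambda)$, so every $\Lambda$-unblocked deception is $\Lambda'$-unblocked. Thus $\Gamma$ is monotone. Its least fixed point is
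\[
\Lambda^*\equiv\bigcap\{\Lambda:\Gamma(\Lambda)\subset\Lambda\}.
\]

\begin{theo}\label{thm:scf}
An SCF $f$ is mixed-implementable if and only if $H(\Lambda^*)\neq\varnothing$.
\end{theo}

\noindent\textbf{Proof:} If $\M$ mixed-implements $f$, Lemma \ref{lem:nec} gives $\Gamma(\Lambda^\M)\subset\Lambda^\M$. Hence $\Lambda^*\subset\Lambda^\M$, and $H(\Lambda^*)\supset H(\Lambda^\M)\neq\varnothing$. Conversely, if $H(\Lambda^*)\neq\varnothing$, then $\Gamma(\Lambda^*)\subset\Lambda^*$ and (\ref{eq:obey}) give $\Lambda^*$-monotonicity, and Theorem \ref{thm:main} applies.\eop

\citet{jackson} considers pure equilibria only. To cover this notion, define $\Gamma^p$ like $\Gamma$ but with pure deceptions only, and let $\Lambda^p$ be its least fixed point. \emph{Pure $\Lambda$-monotonicity} is Definition \ref{def:mono} with $\beta$ restricted to be pure.

\begin{theo}\label{thm:pure}
For an SCF $f$, the following are equivalent.

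(i) $f$ is pure-implementable;

(ii) $H(\Lambda^p)\neq\varnothing$;

(iii) pure $\Lambda$-monotonicity holds for some $\Lambda$.
\end{theo}

The proof is in Appendix \ref{app:pure}.

\section{Discussion: when Bayesian monotonicity is enough}\label{sec:bm}

In this section $F=\{f\}$, $|Z|\geq2$, and every belief $\pi_i(\cdot|t_i)$ has full support, so that $T^*=T$.

\subsection{Unique best outcomes}

Say that agent $j$ has \emph{private values with unique tops} if $u_j(z,t)$ does not depend on $t_{-j}$ and, for each $t_j$, has a unique maximizer $b_j(t_j)$ in $Z$. A voter who knows her own strict ranking of finitely many candidates is an example.

\begin{theo}\label{thm:tops}
Suppose that beliefs have full support and at least two agents have private values with unique tops. Then $f$ is mixed-implementable (pure-implementable) if and only if it is incentive compatible and Bayesian monotonic for mixed (pure) deceptions.
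\end{theo}

The other agents' preferences are unrestricted. The proof, in Appendix \ref{app:tops}, shows that no lock is needed in this case.

\subsection{An example}

One such agent is not enough, even with a common prior and private values for everyone. Let $I=3$, $Z=\{z_1,z_2,z_3\}$, $T_1=\{1,2,3\}$ and $T_2=\{1,2\}$. Agent 3 has a single type, which we suppress. Under the prior, $t_1$ is uniform, and
\[
\pi_1(t_2=1\,|\,t_1)=\tfrac23,\ \tfrac13,\ \tfrac12\qquad\text{for }t_1=1,2,3\text{, respectively.}
\]
Type $t_1$ gets utility 1 from $z_{t_1}$ and 0 from the other outcomes. Agents 2 and 3 get 1 from $z_1$ and $z_2$, and 0 from $z_3$. Let $f(t)=z_{t_2}$. Only agent 2 affects $f$, and she is indifferent between its values, so $f$ is incentive compatible.

\emph{$f$ is Bayesian monotonic for mixed deceptions.} Consider the following functions of agent 2's report:
\[
y(1)=\tfrac12z_1+\tfrac12z_2,\quad y(2)=z_1;\qquad y'(1)=z_2,\quad y'(2)=\tfrac12z_1+\tfrac12z_2 .
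\]
Under truthful reporting, agent 1's three types get $(\frac23,\frac23,0)$ from $f$, $(\frac23,\frac16,0)$ from $y$, and $(\frac16,\frac23,0)$ from $y'$. Thus $y,y'\in\Lc_1$. Given $\alpha$, write $\lambda=\alpha_2(1|1)$ and $\lambda'=\alpha_2(1|2)$. Type $t_1=1$ does not gain from $y$ exactly when $2\lambda+\lambda'\geq2$. Type $t_1=2$ does not gain from $y'$ exactly when $\lambda+2\lambda'\leq1$. Together these force $(\lambda,\lambda')=(1,0)$, and hence $f\circ\alpha=f$.

\emph{$f$ is neither mixed- nor pure-implementable.} Because of type $t_1=3$, no element of $\Lc_1$ puts weight on $z_3$. Let $\beta$ be the deception in which this type flags and all other types report truthfully. Under every table, agents 2 and 3 get their highest utility, and each type of agent 1 gets $U_1(f|t_1)$. So $\beta$ is $\varnothing$-unblocked. The locks $K(\beta,f)$ require $h(x_1,t_2)=z_{t_2}$ for every $x_1\in X_1$, which removes $y$ and $y'$. Now let $\beta'$ be the deception in which agent 2 always reports 1 and the others report truthfully. It is $K(\beta,f)$-unblocked, and $K(\beta',f)$ requires $h(t_1,1)=z_2$, contrary to (\ref{eq:t1}). Both deceptions are pure, so $H(\Lambda^*)=H(\Lambda^p)=\varnothing$.

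If we lower agent 3's utility from $z_2$ to 0, the first two checks are unchanged, and Theorem \ref{thm:tops} shows that $f$ becomes mixed-implementable. Yet the environment is not economic, since $z_1$ is best for everyone when $t_1=1$. Moreover, $f$ always gives type $t_1=3$ a worst outcome.

\section{Finite models}\label{sec:finite}

Suppose that $T$, $Z$ and $F$ are finite. Then each $H(\Lambda)$ is a polytope of dimension at most $N\equiv|X|\,(|Z|-1)$. Given finitely many locks, whether a deception is unblocked can be checked by linear programming. Although there is a continuum of deceptions, only a few of them are needed to generate the locks.

\begin{theo}\label{thm:finite}
Let $T$, $Z$ and $F$ be finite.

(a) $F$ is mixed-implementable if and only if $\Lambda$-monotonicity holds for some $\Lambda$ that is a union of at most $N$ sets of the form $K(\beta,f)$.

(b) For an SCF, let $\Lambda^0=\varnothing$ and $\Lambda^{k+1}=\Gamma(\Lambda^k)$. Then $H(\Lambda^*)=H(\Lambda^{N+1})$. The same holds with $\Gamma^p$ and $\Lambda^p$ in place of $\Gamma$ and $\Lambda^*$.

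(c) When beliefs, utilities and the lotteries prescribed by $F$ are rational, there is an algorithm that decides whether $F$ is mixed-implementable, and one that decides whether an SCF is pure-implementable.
\end{theo}

The proof is in Appendix \ref{app:finite}.

\section{Connection to Moore and Repullo (1990), Sj\"ostr\"om (1991) and Xiong (2022)}\label{sec:connection}

Complete information is the case in which each $T_i$ is a copy of a state space $\Theta$ and $T^*$ is the diagonal. \citet{moore} describe a mechanism by its range and by the sets that single agents can reach from an equilibrium. These correspond to our $C_\I$ and $C_{\{i\}}$. With two agents, they also specify an outcome for each pair of conflicting reports, which corresponds to $C_\varnothing$. Like their theorem, Theorem \ref{thm:main} asks for the existence of suitable sets. Like the algorithm of \citet{sjostrom}, Theorems \ref{thm:scf} and \ref{thm:finite}(b) construct the sets by successive elimination.

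The modified lower-contour set that \citet{xiong} defines for an SCF can be read as a lock. Suppose that $f(\theta)$ is a worst outcome of agent $i$ at $\theta$, and let $E$ be the set of her worst outcomes there. Suppose also that, at some $\theta'$, she is indifferent over $E$ and all other agents regard every element of $E$ as best. Consider the deception in which, at $\theta'$, agent $i$ flags and the others report $\theta$, while everyone is truthful at all other states. It is $\varnothing$-unblocked. The resulting lock fixes the outcome at $f(\theta')$ whenever the agents other than $i$ report $\theta$. Hence $f(\theta')=f(\theta)$, and agent $i$'s options at $\theta$ shrink to $\{f(\theta)\}$, as in Lemma 1 of \citet{xiong}. He shows that, under complete information and with at least three agents, this one modification is all that is needed. With incomplete information, we obtain a fixed point rather than a closed formula.

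\section{Conclusion}\label{sec:conclusion}

Once lotteries are available, the equilibria created by whistle-blowing can be summarized by linear restrictions on a direct mechanism with one extra message per agent. This yields a full characterization of Bayesian implementation without the usual auxiliary assumptions: in mixed equilibria for countable social choice sets, and in both pure and mixed equilibria for social choice functions.

We do not cover uncountable type spaces, uncountable social choice sets, or pure-implementation of sets with more than one element. Our mechanism uses lotteries and an integer game, so the results do not characterize implementation by deterministic or by finite mechanisms.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:nec}}\label{app:nec}

\emph{Step 1: each $h^\mu$ is a table.} We have $h^\mu\circ\tau^f=g\circ\sigma^f=f$, which is (\ref{eq:t1}). Also,
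\[
h^\mu(x_i,\cdot)\circ\tau^f_{-i}=g\big(e_i^\mu(x_i),\cdot\big)\circ\sigma^f_{-i}
\]
is the outcome of a unilateral deviation from the equilibrium $\sigma^f$, which gives (\ref{eq:t2}). By the definition of $\Lambda^\M$, it follows that $h^\mu\in H(\Lambda^\M)$.

\medskip\noindent\emph{Step 2: an unblocked deception generates equilibria of $\M$.} Let $\Lambda\subset\Lambda^\M$, so that $h^\mu\in H(\Lambda)$ for every $\mu$. Let $\beta$ be $\Lambda$-unblocked. For each $\mu$, define
\[
\sigma_i^\mu(t_i)\equiv\sum_{x_i\in X_i}\beta_i(x_i|t_i)\,e_i^\mu(x_i).
\]
Then $g\circ\sigma^\mu=h^\mu\circ\beta$. Given $m_i\in M_i$, let $y\equiv h^{(m_i,\mu_{-i})}(*,\cdot)\in\Lh_i(\Lambda)$. Then $g(m_i,\cdot)\circ\sigma^\mu_{-i}=y\circ\beta_{-i}$. By (\ref{eq:unblocked}) with $h=h^\mu$, no type of agent $i$ gains from $m_i$. Hence $\sigma^\mu$ is an equilibrium.

\medskip\noindent\emph{Step 3: these equilibria have the same outcome.} By Step 2, $g\circ\sigma^\mu\in F$ for every $\mu$. Fix two profiles $\mu$ and $\mu'$, a state $t\in T^*$ and a measurable set $A\subset Z$. Put $\mu_i^\lambda\equiv(1-\lambda)\mu_i+\lambda\mu_i'$. The probability of $A$ under $g(\sigma^{\mu^\lambda}(t))$ is a polynomial in $\lambda\in[0,1]$. Its values lie in the countable set $\{f(t)(A):f\in F\}$, so it is constant. Therefore a single $f\in F$ satisfies $g\circ\sigma^\mu=f$ for all $\mu$.

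\medskip\noindent\emph{Step 4: the locks.} Fix $t\in T^*$ and write $S=S_\beta(t)$. For $j\notin S$, the mixed message $\sigma_j^\mu(t_j)$ does not depend on $\mu$. We can therefore define
\[
G(\nu_S)\equiv g\big(\nu_S,(\sigma_j^\mu(t_j))_{j\notin S}\big),\qquad\nu_S\in\times_{i\in S}\triangle(M_i).
\]
The map $G$ is affine in each $\nu_i$. For $i\in S$, we have $\sigma_i^\mu(t_i)=p_i\mu_i+(1-p_i)\eta_i$, where $p_i\equiv\beta_i(*|t_i)>0$ and $\eta_i\in\triangle(M_i)$ does not depend on $\mu$. (If $p_i=1$, choose $\eta_i$ arbitrarily.) Let
\[
D_i\equiv\{p_i\mu_i+(1-p_i)\eta_i:\mu_i\in\triangle(M_i)\},
\]
and note that $\eta_i\in D_i$. By Step 3, $G=f(t)$ on $\times_{i\in S}D_i$.

Suppose that, for some fixed values of the other arguments, $G$ equals $f(t)$ for all $\nu_i\in D_i$. Showing only the $i$-th argument, we get, for every $\mu_i\in\triangle(M_i)$,
\[
f(t)=G\big(p_i\mu_i+(1-p_i)\eta_i\big)=p_iG(\mu_i)+(1-p_i)f(t),
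\]
so $G(\mu_i)=f(t)$. Applying this to the members of $S$ one at a time shows that $G=f(t)$ on all of $\times_{i\in S}\triangle(M_i)$. Consequently,
\begin{equation}\label{eq:G}
h^\mu\big(x_S,(\beta_j(t_j))_{j\notin S}\big)=G\big((e_i^\mu(x_i))_{i\in S}\big)=f(t),\qquad\forall\mu,\ \forall x_S\in X_S .
\end{equation}
Since $t\in T^*$ was arbitrary, $K(\beta,f)\subset\Lambda^\M$.\eop

\subsection{Proof of Lemma \ref{lem:blocks}}\label{app:blocks}

Each constraint that defines $H(\Lambda)$ involves only one block. Constraint (\ref{eq:t1}) involves $h_\varnothing$. Constraint (\ref{eq:t2}) involves $h_\varnothing$ if $x_i\in R_i$, and $h_{\{i\}}$ if $x_i=*$. For a given $x_S$, constraint (\ref{eq:lock}) involves only the block of $\{j\in S:x_j=*\}$, because $\rho$ puts no weight on flags. This proves (a).

Each constraint is a linear equation between lotteries or a linear inequality in bounded expected utilities. It is therefore preserved by countable convex combinations, which proves (b).

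For (c), define $h'$ by $h'(*,x_{-i})\equiv h(r_i,x_{-i})$ and by $h'(x)\equiv h(x)$ when $x_i\neq*$. We check that $h'\in H(\Lambda)$. A constraint in which agent $i$ never flags is the same for $h'$ as for $h$. The remaining constraints are (\ref{eq:t2}) for agent $i$ with $x_i=*$, and (\ref{eq:lock}) with $i\in S$ and $x_i=*$. For $h'$, each of these is the corresponding constraint on $h$ with $x_i=r_i$, which holds. Hence $h(r_i,\cdot)=h'(*,\cdot)\in\Lh_i(\Lambda)$. If $c=h_S$ and $i\notin S$, then $c(r_i,\cdot)=h'_{S\cup\{i\}}\in C_{S\cup\{i\}}$.\eop

\subsection{Proof of Lemma \ref{lem:spread}}\label{app:spread}

Let $\Psi(c)\equiv\big(u_i(c(r),t)\big)_{i,r,t}$. This maps $C_S$ into $[-B,B]^{\I\times R_{-S}\times T}$, which is separable and metrizable in the product topology because the index set is countable. Hence there are $d_S^n\in C_S$ such that $\{\Psi(d_S^n):n\geq1\}$ is dense in $\Psi(C_S)$. Lemma \ref{lem:blocks}(b) gives $c_S^\circ\in C_S$.

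A valuation $w$ is a uniformly convergent series in the coordinates of $\Psi(c)$, so it is a continuous function of $\Psi(c)$. Thus $\{w(d_S^n):n\geq1\}$ is dense in $w(C_S)$, which gives (a).

Under the hypothesis of (b),
\[
\sup_{C_S}w=(1-\varepsilon)w(c)+\varepsilon\sum_{n\geq1}2^{-n}w(d_S^n).
\]
The right-hand side is an average of numbers that do not exceed the left-hand side, and each $w(d_S^n)$ has positive weight. So $w(d_S^n)=\sup_{C_S}w$ for every $n$. By density, $w$ is constant on $C_S$.\eop

\subsection{Proof of Lemma \ref{lem:eq}}\label{app:eq}

Write $\beta=\beta^\sigma$, and fix $i$ and $t_i$. In this proof, $m_S$ ranges over all challenge profiles with $i\notin S$, for all such $S$, including the empty profile. Given $m_S$, put $J\equiv\I\setminus(S\cup\{i\})$, and for $c:R_J\to Y$ define
\[
w_{m_S}(c)\equiv\sum_{t_{-i}}\sum_{r\in R_J}\pi_i(t_{-i}|t_i)\Big[\prod_{j\in S}\sigma_j(m_j|t_j)\prod_{j\in J}\sigma_j(r_j|t_j)\Big]u_i(c(r),t).
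\]
This is a valuation on $C_{S\cup\{i\}}$. Its total weight $P(m_S)$ is the probability that type $t_i$ assigns to the others' challenges being exactly $m_S$. Thus $\sum_{m_S}P(m_S)=1$ and $|w_{m_S}|\leq B\,P(m_S)$. Define
\[
\overline w_{m_S}\equiv\sup_{C_{S\cup\{i\}}}w_{m_S},\qquad\overline V\equiv\sum_{m_S}\overline w_{m_S}.
\]

\noindent\emph{Step 1: an equilibrium message is optimal against each $m_S$ separately.} The payoff of type $t_i$ from a message $m_i$ is
\[
V(m_i)=\sum_{m_S}w_{m_S}\big(g(m_i,m_S,\cdot)\big).
\]
The plan $g(m_i,m_S,\cdot)$ equals $c[m_i,m_S]$ if $m_i$ is a challenge, and $c[m_S](r_i,\cdot)$ if $m_i$ is a report $r_i$. By Lemma \ref{lem:blocks}, it lies in $C_{S\cup\{i\}}$ in both cases. So each term is at most $\overline w_{m_S}$.

For each level $k$ of agent $i$, let $m_i^k=(k,\gamma)$, where $\gamma(m_S)$ maximizes $w_{m_S}(d^n_{S\cup\{i\}})$ over $n\leq k$. Fix $m_S$. Once $k$ exceeds every level in $m_S$, formula (\ref{eq:plan}) gives
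\[
w_{m_S}\big(g(m_i^k,m_S,\cdot)\big)=\Big(1-\frac1k\Big)\max_{n\leq k}w_{m_S}\big(d^n_{S\cup\{i\}}\big)+\frac1k\,w_{m_S}\big(c^\circ_{S\cup\{i\}}\big).
\]
By Lemma \ref{lem:spread}(a), this tends to $\overline w_{m_S}$ as $k\to\infty$. By dominated convergence, $V(m_i^k)\to\overline V$. Since $\sigma$ is an equilibrium, every $m_i$ in the support of $\sigma_i(t_i)$ has $V(m_i)=\overline V$, and therefore
\begin{equation}\label{eq:term}
w_{m_S}\big(g(m_i,m_S,\cdot)\big)=\overline w_{m_S},\qquad\forall m_S .
\end{equation}

\noindent\emph{Step 2: it remains optimal under every table.} We claim that every $x_i$ in the support of $\beta_i(t_i)$ satisfies
\begin{equation}\label{eq:all}
w_{m_S}\big(h(x_i,*_S,\cdot)\big)=\overline w_{m_S},\qquad\forall m_S,\ \forall h\in H(\Lambda).
\end{equation}

If $x_i=*$, then (\ref{eq:term}) holds for some challenge $m_i$. The plan $c[m_i,m_S]$ puts positive weight on $c^\circ_{S\cup\{i\}}$, whoever has the highest level. By Lemma \ref{lem:spread}(b), $w_{m_S}$ is constant on $C_{S\cup\{i\}}$, and (\ref{eq:all}) follows.

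If $x_i=r_i\in R_i$, consider $w'(c)\equiv w_{m_S}(c(r_i,\cdot))$, which is a valuation on $C_S$. By Lemma \ref{lem:blocks}(c), $w'\leq\overline w_{m_S}$ on $C_S$. By (\ref{eq:term}), equality holds at $c[m_S]$, which puts positive weight on $c_S^\circ$. By Lemma \ref{lem:spread}(b), $w'=\overline w_{m_S}$ on all of $C_S$. Taking $c=h_S$ gives (\ref{eq:all}).

\medskip\noindent\emph{Step 3: summing over challenge profiles.} The probabilities $\sigma_j(m_j|t_j)$ of agent $j$'s challenges add up to $\beta_j(*|t_j)$. Hence every $y:X_{-i}\to Y$ satisfies
\[
U_i(y\circ\beta_{-i}|t_i)=\sum_{m_S}w_{m_S}\big(y(*_S,\cdot)\big).
\]
If $y\in\Lh_i(\Lambda)$, then $y(*_S,\cdot)\in C_{S\cup\{i\}}$ for each $S$, so the sum is at most $\overline V$. If $y=h(x_i,\cdot)$ with $h\in H(\Lambda)$ and $x_i$ in the support of $\beta_i(t_i)$, the sum equals $\overline V$ by (\ref{eq:all}). Averaging over $x_i$ gives $U_i(h\circ\beta|t_i)=\overline V$. This proves (\ref{eq:unblocked}).\eop

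\subsection{Proof of Theorem \ref{thm:pure}}\label{app:pure}

(i)$\Rightarrow$(ii). Let $\M$ pure-implement $f$. Choose $\sigma^f$ to be a pure equilibrium, and define $h^\mu$ and $\Lambda^\M$ as in Section \ref{sec:full}. Steps 1 and 2 of Appendix \ref{app:nec} use only that $\sigma^f$ is an equilibrium with outcome $f$, so they still apply.

Let $\beta$ be pure and $\Lambda^\M$-unblocked. For every $m\in M$, the equilibrium $\sigma^m$ of Step 2 is pure, so $g\circ\sigma^m=f$. Fix $t\in T^*$, and define $S$ and $G$ as in Step 4. Each $i\in S$ flags with probability one, so $G(m_S)=f(t)$ for all $m_S\in M_S$. By averaging, $G=f(t)$ on all mixed profiles, and (\ref{eq:G}) follows. Thus $\Gamma^p(\Lambda^\M)\subset\Lambda^\M$. Hence $\Lambda^p\subset\Lambda^\M$ and $H(\Lambda^p)\neq\varnothing$.

(ii)$\Rightarrow$(iii). Take $\Lambda=\Lambda^p$, and use $\Gamma^p(\Lambda^p)\subset\Lambda^p$ and (\ref{eq:obey}).

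(iii)$\Rightarrow$(i). Build $\M^*$ from $\Lambda$. If $\sigma$ is a pure equilibrium, then $\beta^\sigma$ is pure, and it is $\Lambda$-unblocked by Lemma \ref{lem:eq}. The argument of Section \ref{sec:if} then shows that $g\circ\sigma=f$, and also that $\tau^f$ is a pure equilibrium.\eop

\subsection{Proof of Theorem \ref{thm:tops}}\label{app:tops}

We treat the mixed case. For the pure case, restrict all deceptions to be pure and use Theorem \ref{thm:pure} in place of Theorem \ref{thm:main}.

\emph{Necessity.} Suppose that $\Lambda$-monotonicity holds. Every table agrees with $f$ on $T$, so $H(\Lambda)\neq\varnothing$ and (\ref{eq:t2}) give incentive compatibility. A profile $\alpha$ that satisfies the premise of (\ref{eq:bm}) is a $\Lambda$-unblocked deception without flags. Hence $f\circ\alpha=f$.

\emph{Sufficiency.} We verify $\varnothing$-monotonicity. By incentive compatibility, $H(\varnothing)$ is nonempty, and it consists of all maps with $h_\varnothing=f$ and $h_{\{i\}}\in\Lc_i$ for each $i$. Entries with two or more flags are unrestricted. Accordingly, $\Lh_i(\varnothing)$ consists of all maps on $X_{-i}$ whose restriction to $T_{-i}$ lies in $\Lc_i$.

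Let agents 1 and 2 have private values with unique tops, and let $\beta$ be $\varnothing$-unblocked. Call $x_k\in X_k$ \emph{used} if $\beta_k(x_k|t_k)>0$ for some $t_k$, and call a profile used if all its coordinates are. We first show that, for $j\in\{1,2\}$ and every $h\in H(\varnothing)$,
\begin{equation}\label{eq:top}
\left[\begin{array}{c}\beta_j(x_j|t_j)>0,\\ x_{-j}\text{ is used and contains a flag}\end{array}\right]\ \Longrightarrow\ h(x_j,x_{-j})=b_j(t_j).
\end{equation}
By Lemma \ref{lem:blocks}(c) and (\ref{eq:unblocked}), no $h(x_j',\cdot)$ gives type $t_j$ more than $U_j(h\circ\beta|t_j)$ against $\beta_{-j}$. Since $x_j$ has positive probability, $h(x_j,\cdot)$ gives exactly this payoff. Change its value at $x_{-j}$ to $b_j(t_j)$. The new map is still in $\Lh_j(\varnothing)$, because $x_{-j}$ contains a flag. By full support, type $t_j$ assigns positive probability to $x_{-j}$. The change is therefore strictly profitable unless (\ref{eq:top}) holds.

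Let $S$ be the set of agents whose flag is used. Suppose that $|S|\geq2$. Take a used profile $x$ in which all members of $S$ flag. By (\ref{eq:top}) with $j=1$, all tables agree at $x$. This is impossible, because the entry at $x$ is unrestricted and $|Z|\geq2$.

Suppose that $S=\varnothing$. Then $\beta$ satisfies the premise of (\ref{eq:bm}), so $h\circ\beta=f\circ\beta=f$ for every table $h$.

Finally, suppose that $S=\{i\}$. By (\ref{eq:top}) with $j\in\{1,2\}\setminus\{i\}$, all elements of $\Lc_i$ agree at each used $r_{-i}\in T_{-i}$. These elements include every $f(t_i',\cdot)$. Fix $\bar t_i\in T_i$, and obtain $\alpha$ from $\beta$ by replacing agent $i$'s flag with the report $\bar t_i$. Then
\[
h\circ\beta=f\circ\alpha=y\circ\alpha_{-i},\qquad\forall h\in H(\varnothing),\ y\in\Lc_i .
\]
So the premise of (\ref{eq:bm}) holds for agent $i$. For $k\neq i$ and $y\in\Lc_k$, extend $y$ to some $y'\in\Lh_k(\varnothing)$ that treats agent $i$'s flag as the report $\bar t_i$. Then $y\circ\alpha_{-k}=y'\circ\beta_{-k}$, and (\ref{eq:unblocked}) gives the premise of (\ref{eq:bm}) for agent $k$. Hence $h\circ\beta=f\circ\alpha=f$ for every table $h$.\eop

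\subsection{Proof of Theorem \ref{thm:finite}}\label{app:finite}

Locks are linear equations. Thus, if $\Lambda\subset\Lambda'$, then $H(\Lambda')$ is the intersection of $H(\Lambda)$ with an affine subspace. With the convention $\dim\varnothing=-1$, it follows that
\begin{equation}\label{eq:dim}
\Lambda\subset\Lambda'\text{ and }H(\Lambda')\neq H(\Lambda)\ \Longrightarrow\ \dim H(\Lambda')<\dim H(\Lambda).
\end{equation}

(a) Sufficiency follows from Theorem \ref{thm:main}. For necessity, let $\M$ mixed-implement $F$, and start from $\Lambda=\varnothing$. Suppose that $\Lambda\subset\Lambda^\M$ and $\Lambda$-monotonicity fails. Since $H(\Lambda)\neq\varnothing$, the failure is due to some $\Lambda$-unblocked $\beta$. Lemma \ref{lem:nec} gives $f\in F$ with $K(\beta,f)\subset\Lambda^\M$, while $h\circ\beta\neq f$ for some $h\in H(\Lambda)$. Replace $\Lambda$ with $\Lambda\cup K(\beta,f)$. By (\ref{eq:obey}) and (\ref{eq:dim}), the dimension of $H(\Lambda)$ falls. The set stays nonempty, since it contains $H(\Lambda^\M)$. Hence the process stops after at most $N$ steps.

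(b) By monotonicity of $\Gamma$, we have $\Lambda^0\subset\Lambda^1\subset\dots\subset\Lambda^*$. By (\ref{eq:dim}), $H(\Lambda^{k+1})=H(\Lambda^k)$ for some $k\leq N+1$. Since $\Gamma(\Lambda)$ depends only on $H(\Lambda)$, we get $\Gamma(\Lambda^{k+1})=\Lambda^{k+1}$, and so $\Lambda^*=\Lambda^{k+1}$. Therefore $H(\Lambda^*)=H(\Lambda^k)=H(\Lambda^{N+1})$. The same argument applies to $\Gamma^p$.

(c) Tables and deceptions are finite vectors of real numbers. Conditions (\ref{eq:t1})--(\ref{eq:unblocked}) and the equation $h\circ\beta=f$ are polynomial equations and inequalities in these vectors, with rational coefficients. The SCFs $f$ and the sets $S_\beta(t)$ range over finite sets. Hence the criterion in (a) can be written effectively as a first-order sentence about the ordered field of real numbers. The truth of such sentences is decidable \citep{tarski}.

For pure-implementation of an SCF, there are finitely many pure deceptions, and the locks they generate have rational coefficients. Each of the $N+1$ rounds in (b), and the final test of nonemptiness in Theorem \ref{thm:pure}, therefore consists of finitely many rational linear programs.\eop

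\end{document}
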